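\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerrestated}{Theorem}
\newenvironment{restated}[1]
  {\renewcommand\theinnerrestated{#1}\innerrestated}
  {\endinnerrestated}

\DeclareMathOperator{\ncl}{ncl}
\DeclareMathOperator{\Ind}{Ind}
\def\MZ{{\mathbb Z}}
\def\MQ{{\mathbb Q}}
\def\CA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\CF{{\mathcal F}}
\def\La{{\Lambda}}
\newcommand{\gp}[1]{{\left\langle #1\right\rangle}}

\title{Magnus embedding and centers of one-relator solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kargapolov asked whether a group with one defining relation in the variety of
solvable groups of derived length $n$ can have a nontrivial center if it is not
generated by two elements (Kourovka Notebook, Problem 4.33(a)). For $n=2$ it cannot.
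Using flows on Cayley graphs, we show that for every $n\ge3$ the center can be any
finitely generated abelian group, and that its triviality is undecidable.
We also construct, for every $n\ge 3$, one such group that contains all countable abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the free group on $x_1,\ldots,x_k$ and let $F^{(n)}$ be the $n$th term of its
derived series. For $r\in F$ with normal closure $\ncl(r)$ put
$$
G_r=F/F^{(n)}\ncl(r).
$$
This is the group given by the single relation $r=1$ in the variety of solvable groups
of derived length at most $n$. In 1973 M.~Kargapolov posed the following problem
about these groups \cite[Problem 4.33]{Kourovka}.
\begin{itemize}
\item[(a)]
When is the center $Z(G_r)$ nontrivial? Can it be nontrivial if $n\ge2$ and $G_r$
cannot be generated by two elements?
\item[(b)]
Describe the abelian subgroups of the groups $G_r$.
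\item[(c)]
Investigate their periodic subgroups.
\end{itemize}
The second question in (a) is also Problem (S3) in the list \cite{BMS}.

The known results pointed to a negative answer to that question.
E.~Timoshenko \cite{Tim73,Tim98} settled (a) for $n=2$, where the center is trivial
as soon as more than two generators are needed. C.~K.~Gupta and V.~Shpilrain \cite{GS}
reached the same conclusion for arbitrary $n$, provided that $r$ is not a proper power
modulo any term of the derived series. The 2026 edition of \cite{Kourovka} records
an answer only for $n=2$.

Our starting point is the method that Gul, Sohrabi and Ushakov \cite{GSU} apply to
the conjugacy problem in groups $F/N'$, see also \cite{MRUV}. They view the
Magnus embedding as assigning to a word a flow on the Cayley graph of $F/N$,
so that questions about conjugation become linear equations of the form $(1-g)\pi=\pi'$.
An element $g$ of finite order $q$ is an exceptional case in their analysis, because
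$1-g$ annihilates $(1+g+\ldots+g^{q-1})\pi$. We exploit this case. When such an element
is present, the flow of one relator can be a sum of several flows, each of which can be
recovered from the sum.

\subsection{Our contribution}

Throughout the paper $n\ge3$ and $k\ge3$ are arbitrary fixed integers.
All relators that we construct belong to $x_1^{1155}F^{(n-1)}$. Hence
$G_r/G_r'\simeq \MZ/1155\times\MZ^{k-1}$, and $G_r$ cannot be generated by fewer than $k$ elements.

\begin{restated}{\ref{th:center}}
Every finitely generated abelian group is isomorphic to $Z(G_r)$ for some $r\in x_1^{1155}F^{(n-1)}$.
\end{restated}

\begin{restated}{\ref{th:undecidable}}
No algorithm decides, given $r\in x_1^{1155}F^{(n-1)}$, whether $Z(G_r)$ is trivial.
\end{restated}

\begin{restated}{\ref{th:abelian}}
There is $r\in x_1^{1155}F^{(n-1)}$ such that $G_r$ contains every countable abelian group.
\end{restated}

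The first theorem answers the second question in (a) for all derived lengths and ranks
that were left open. The second shows that the first question in (a) has no
algorithmically verifiable answer. The third answers (b) up to isomorphism: the abelian
subgroups of the groups $G_r$ are exactly the countable abelian groups. To (c) it
contributes only the abelian case.

The proof has three steps. In Section \ref{se:merging} we merge $x_1^{1155}$ and four
module relations of a special kind into one relator. Coprimality has been used before
to generate relation modules economically, see \cite{BT,GL}.
In Section \ref{se:four} we show that these four relations can imitate any finite number of
admissible relations. Here we borrow from commutative algebra the three-generator ideals of large
projective dimension, which go back to Burch and Kohn \cite{Burch,Kohn}, in the form given by
McCullough \cite{McC}. In Section \ref{se:centers} we encode finitely presented rings by
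admissible relations. Encoding computations in modules over solvable groups is a
well-established device, compare \cite{Kh,Um}.

\section{Preliminaries: flows and the Magnus embedding}

All modules are left modules. Let $N\unlhd F$ and $G=F/N$. Denote by $\CF_G$ the free
$\MZ G$-module with basis $\pi_1,\ldots,\pi_k$, and identify $g\pi_i$ with the edge
$g\to gx_i$ of the Cayley graph of $G$. The \emph{flow} $\pi_w\in\CF_G$ of a word $w$ is the
signed sum of the edges on the path that starts at $1$ and is labeled by $w$. Thus
$$
\pi_{x_i}=\pi_i,\qquad \pi_{uv}=\pi_u+u\pi_v .
$$
The module $\CC_G$ of \emph{circulations} is the kernel of the homomorphism
$\CF_G\to\MZ G$ that sends $\pi_i$ to $1-x_i$.

\begin{theorem}[See \cite{Magnus,MRUV} and {\cite[Sections 4 and 5]{GSU}}]\label{th:magnus}
The map $w\mapsto\pi_w$ induces an isomorphism of $\MZ G$-modules $N/N'\to\CC_G$,
where $G$ acts on $N/N'$ by conjugation.
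\qed
\end{theorem}

\begin{lemma}\label{le:last_term}
Let $r\in F$, $j\ge1$ and $G=F/F^{(j)}\ncl(r)$. The kernel of the natural map
$F/F^{(j+1)}\ncl(r)\to G$ is abelian and is isomorphic to $\CC_G/\MZ G\pi_r$ as a $\MZ G$-module.
\end{lemma}

\begin{proof}
For $N=F^{(j)}\ncl(r)$ we have $F^{(j+1)}\ncl(r)=N'\ncl(r)$. The image of $\ncl(r)$ in $N/N'$
is the submodule generated by $r$. Now apply Theorem \ref{th:magnus}.
\end{proof}

\section{Preliminaries: fixed points}

For a $\MZ G$-module $M$ let $M^G$ be the subgroup of fixed points. If $M'\le M$ and
$(M/M')^G=0$, then $M^G=(M')^G$. In particular, an extension of two modules without
nonzero fixed points has none.

For $L\le G$ and a $\MZ L$-module $M$ put $\Ind_L^GM=\MZ G\otimes_{\MZ L}M$. This functor is
exact. The quotient of $\MZ G$ by a left ideal generated by elements of $\MZ L$ is induced from $L$.

\begin{lemma}\label{le:induced}
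If $[G:L]=\infty$, then $(\Ind_L^GM)^G=0$. If $[G:L]<\infty$, then $(\Ind_L^GM)^G\simeq M^L$.
\end{lemma}

\begin{proof}
The module is the direct sum of the subgroups $g\otimes M$ over the cosets $gL$.
If a fixed element has component $1\otimes v$, then $v\in M^L$ and its component at $gL$
is $g\otimes v$. Only finitely many components can be nonzero.
\end{proof}

\begin{lemma}\label{le:H1}
If $G$ has an abelian normal subgroup $Y$ containing $\MZ^2$, then $H^1(G;\MZ G)=0$.
\end{lemma}

\begin{proof}
Let $c:G\to\MZ G$ be a cocycle and let $y_1,y_2\in Y$ be independent. Then
$(y_1-1)c(y_2)=(y_2-1)c(y_1)$. Since $\MZ G$ is free over $\MZ[y_1^{\pm1},y_2^{\pm1}]$,
we get $c(y_1)\in(y_1-1)\MZ G$. After subtracting a coboundary, $c(y_1)=0$.
Multiplication by $y_1-1$ is injective on $\MZ G$. For $y\in Y$ we have
$(y_1-1)c(y)=(y-1)c(y_1)=0$, so $c$ vanishes on $Y$. For $g\in G$ we have $y_1g\in gY$,
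so $(y_1-1)c(g)=0$ and $c(g)=0$.
\end{proof}

\section{Merging relations}\label{se:merging}

Put $x=x_1$, $t=x_2$, $q=1155=3\cdot5\cdot7\cdot11$, and $\nu=1+x+\ldots+x^{q-1}$.
For $j\ge1$ let
$$
\Gamma_j=F/F^{(j)}\ncl(x^q).
$$
In each of these groups $C=\gp{x}$ has order $q$. Let $E=\gp{x_2,x_3}\le F$ and fix words
$w_j\in E^{(j)}\setminus E^{(j+1)}$.

\subsection{The acting group}

\begin{lemma}\label{le:free_flow}
The flow $\pi_{w_j}\in\CF_{\Gamma_j}$ has zero first coordinate and zero annihilator in $\MZ\Gamma_j$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of the map $\Gamma_j\to C$ that fixes $x$ and kills the other generators.
By the Kurosh theorem the derived subgroup of $F/\ncl(x^q)$ is free. Hence $\Gamma_j'$ is
free solvable, and $K/\Gamma_j'\simeq\MZ^{k-1}$. So $K$ is locally indicable, and $\MZ K$ has no
zero divisors \cite{Higman}.

The coordinates of $\pi_{w_j}$ lie in $\MZ K$, and the first of them is zero. If all of them
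were zero, then $w_j$ would lie in $(F^{(j)}\ncl(x^q))'$, and the retraction $F\to E$ would give
$w_j\in E^{(j+1)}$. So some coordinate is nonzero. Its left annihilator in
$\MZ\Gamma_j=\bigoplus_l x^l\MZ K$ is zero.
\end{proof}

For the rest of the paper put
$$
H=\Gamma_{n-1},\qquad Q=\Gamma_{n-2},\qquad Y=\ker(H\to Q),\qquad \La=\MZ H .
$$
We write $\bar h$ for the image of $h\in H$ in $Q$. Since $\pi_{x^q}=\nu\pi_1$,
Lemma \ref{le:last_term} gives an embedding
\begin{equation}\label{eq:Y}
Y\ \le\ \MZ Q/\MZ Q\nu\ \oplus\ (\MZ Q)^{k-1}.
\end{equation}
Let $y\in Y$ be the image of $w_{n-2}$. By Lemma \ref{le:free_flow}, the conjugates
$y_g=gyg^{-1}$, $g\in Q$, form a basis of a free abelian subgroup of $Y$.
Put $a_g=y_g-1\in\La$. These elements commute and are algebraically independent, and
\begin{equation}\label{eq:shift}
a_g\,h=h\,a_{\bar h^{-1}g}\qquad(g\in Q,\ h\in H).
\end{equation}

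\begin{lemma}\label{le:H}
The group $H$ has trivial center, and $H^1(H;\La)=0$.
\end{lemma}

\begin{proof}
A central element $h$ satisfies $y_{\bar h}=y_1$, so it lies in $Y$, and therefore in $Y^Q$.
The right-hand side of \eqref{eq:Y} is induced from $C$, so $Y^Q=0$ by Lemma \ref{le:induced}.
The second claim follows from Lemma \ref{le:H1}.
\end{proof}

\subsection{Five relations in one}

Let $\varphi_0=X-1$, and let $\varphi_1,\varphi_2,\varphi_3,\varphi_4$ be the cyclotomic
polynomials of orders $15,21,33,35$. Any two of these five polynomials generate the unit ideal
of $\MZ[X]$. Indeed, otherwise they would have a common root in some characteristic $p>0$.
But there a root of the $d$th cyclotomic polynomial has order equal to the prime-to-$p$ part
of $d$, and the prime-to-$p$ parts of $1,15,21,33,35$ are distinct for every $p$.
For $1\le j\le4$ put
$$
\theta_j=(X^q-1)/\varphi_j .
$$
This is an integer polynomial of degree less than $q$ with constant term $-1$.

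Let $P=\MZ[H/C]$. We call a submodule $J\le P$ \emph{special} if
$J=\La\beta_1+\ldots+\La\beta_4$, where $\varphi_j(x)\beta_j=0$ for each $j$.

\begin{proposition}\label{pr:merge}
For every special $J\le P$ there is $r\in x^qF^{(n-1)}$ such that the abelian group $P/J$
embeds in $G_r$ and $Z(G_r)\simeq(P/J)^H$.
\end{proposition}

\begin{proof}
Identify $P$ with $\La\nu$ by $hC\mapsto h\nu$, and put $w=w_{n-1}$. Write
$\beta_1+\ldots+\beta_4=\sum_i c_ih_i$, with integers $c_i$ and words $h_i$, and define
\begin{equation}\label{eq:relator}
r=x^q\prod_i h_iw^{c_i}h_i^{-1}.
\end{equation}
Then $r\in x^qF^{(n-1)}$, so $F/F^{(n-1)}\ncl(r)=H$. In $\CF_H$ we have
$$
\pi_r=\nu\pi_1+\beta_1\pi_w+\ldots+\beta_4\pi_w .
$$
The five summands are annihilated by $\varphi_0(x),\ldots,\varphi_4(x)$ respectively.
By the Chinese remainder theorem each summand is a $\MZ[x]$-multiple of $\pi_r$.
Together with Lemma \ref{le:free_flow} this gives
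\begin{equation}\label{eq:split}
\La\pi_r=P\pi_1\oplus J\pi_w\simeq P\oplus J .
\end{equation}
By Lemma \ref{le:last_term} the kernel of $G_r\to H$ is $\CC_H/\La\pi_r$.
By \eqref{eq:split} it contains $P\pi_w/J\pi_w\simeq P/J$.

Since $H$ has trivial center, $Z(G_r)=(\CC_H/\La\pi_r)^H$. Since $\CF_H/\CC_H$ embeds in $\La$
and $\La^H=0$, this group equals $(\CF_H/\La\pi_r)^H$. Both $H^0$ and $H^1$ of $H$ vanish on
$\CF_H=\La^k$, so the long exact sequence and \eqref{eq:split} give
$$
Z(G_r)\simeq H^1(H;\La\pi_r)\simeq H^1(H;P)\oplus H^1(H;J).
$$
In the same way $H^1(H;P)\simeq(\La/\La\nu)^H$, which is zero by Lemma \ref{le:induced}.
As $P^H=0$ too, we conclude that $H^1(H;J)\simeq(P/J)^H$.
\end{proof}

\section{Modules with four relations}\label{se:four}

\subsection{The first three relations}

Let $W\subset Q$ be a finite nonempty set with $CW=W$. Put
$$
Y_W=\gp{y_g\mid g\in W},\qquad L_W=Y_W\rtimes C\le H,\qquad R_W=\MZ Y_W .
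$$
The Laurent polynomial ring $R_W$ is an $L_W$-module isomorphic to $\MZ[L_W/C]$: the group
$Y_W$ acts by multiplication, and $x$ acts by the ring automorphism $x\cdot a_g=a_{xg}$.
Thus $P=\Ind_{L_W}^HR_W$.

Let $A_W$ be the $L_W$-module with $\MZ$-basis $\{z\}\cup\{f_g\mid g\in W\}$ and with action
$$
xz=z,\quad xf_g=f_{xg},\quad a_gz=0,\quad a_gf_g=z,\quad a_{g'}f_g=0
\qquad(g,g'\in W,\ g'\ne g).
$$

\begin{lemma}\label{le:three}
There are $x$-invariant elements $\alpha_1,\alpha_2,\alpha_3\in R_W$ such that the $L_W$-module
$A_W$ embeds in $R_W/(\alpha_1,\alpha_2,\alpha_3)$.
\end{lemma}

\begin{proof}
Let $W=\{g_1,\ldots,g_d\}$, so that $d\ge q>3$. Let $e_1,\ldots,e_d$ be the elementary
symmetric polynomials in the squares $a_g^2$, $g\in W$. They are $x$-invariant.
Recall that $\MZ[X_1,\ldots,X_d]$ is free over the ring of symmetric polynomials, with basis
$\prod_lX_l^{i_l}$, $0\le i_l\le l-1$. Therefore $\MZ[a_g\mid g\in W]$ is free over
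$\MZ[e_1,\ldots,e_d]$, with basis
\begin{equation}\label{eq:basis}
a_{g_1}^{i_1}\cdots a_{g_d}^{i_d},\qquad 0\le i_l\le 2l-1 .
\end{equation}
Its localization $R_W$ is then flat over $\MZ[e_1,\ldots,e_d]$.

Let $\bar R=\MZ[a_g\mid g\in W]/(e_1,\ldots,e_d)$. This ring has $\MZ$-basis \eqref{eq:basis}.
It is graded by total degree and by the parity of each exponent. The $a_g$ are nilpotent
in $\bar R$, so $\bar R=R_W/(e_1,\ldots,e_d)$.

The top degree of $\bar R$ is spanned by the monomial $z=\prod_la_{g_l}^{2l-1}$, and the
preceding degree has the monomials $f_g=z/a_g$ as a basis. Clearly $a_gz=0$ and $a_gf_g=z$.
For $g'\ne g$ the monomial $a_{g'}f_g$ has top degree and an even exponent, so it is zero.
Next, $x\cdot z=\pm z$, and the sign is $+$ because $q$ is odd. Finally, $x\cdot f_g$ and
$f_{xg}$ have the same product with every $a_{g'}$, so they are equal. Thus $A_W\le\bar R$.

Now put $b=d-2$ and, following \cite{McC},
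$$
\alpha_1=e_1^b,\qquad \alpha_2=e_2^b,\qquad
\alpha_3=\sum_{i=0}^{b-1}e_1^ie_2^{b-1-i}e_{i+3},\qquad \sigma=(e_1e_2)^{b-1}.
$$
In $\MZ[e_1,\ldots,e_d]/(\alpha_1,\alpha_2,\alpha_3)$ the annihilator of $\sigma$ is
$(e_1,\ldots,e_d)$. Indeed, it contains $e_1$ and $e_2$, and it contains $e_{i+3}$ because
$$
e_1^{b-1-i}e_2^i\,\alpha_3\equiv\sigma e_{i+3}\pmod{(\alpha_1,\alpha_2)}.
$$
It contains no nonzero integer, as one sees by setting $e_3=\ldots=e_d=0$.
By flatness, multiplication by $\sigma$ embeds $\bar R$ in $R_W/(\alpha_1,\alpha_2,\alpha_3)$.
This map commutes with $L_W$, since $\sigma$ is $x$-invariant.
\end{proof}

\begin{lemma}\label{le:three_special}
There are $\beta_1,\beta_2,\beta_3\in P$ with $\varphi_j(x)\beta_j=0$ and an embedding
$$
\Ind_{L_W}^HA_W\ \longrightarrow\ P/(\La\beta_1+\La\beta_2+\La\beta_3)
$$
whose cokernel has no nonzero fixed points.
\end{lemma}

\begin{proof}
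Choose $g_0\in Q\setminus W$ and put $W'=W\cup Cg_0$. For $j=1,2,3$ define elements of
$R_{W'}\subset P$ by
$$
\gamma_j=\theta_j(x)\cdot a_{g_0},\qquad \beta_j=\gamma_j\alpha_j .
$$
Since $\alpha_j$ is $x$-invariant, $\varphi_j(x)\beta_j=0$.
Let $\mathfrak a$ be the ideal of $R_{W'}$ generated by the $\alpha_j$. Let $\mathfrak b$ be the
$L_{W'}$-submodule generated by the $\beta_j$, that is, the ideal generated by all
$(x^l\cdot\gamma_j)\alpha_j$. The element
$$
\gamma=\prod_{j=1}^3\prod_{l=0}^{q-1}x^l\cdot\gamma_j
$$
is $x$-invariant, and $\gamma\mathfrak a\subseteq\mathfrak b\subseteq\mathfrak a$.

The ring $R_{W'}/\mathfrak a$ is a Laurent polynomial ring over
$R_W/(\alpha_1,\alpha_2,\alpha_3)$ in the variables $y_g$, $g\in Cg_0$. Each $x^l\cdot\gamma_j$
is linear in these variables, and its coefficient at $y_{x^lg_0}$ is $-1$. Hence $\gamma$ is not
a zero divisor in this ring. So multiplication by $\gamma$ is an embedding of $L_{W'}$-modules
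$$
\Ind_{L_W}^{L_{W'}}\bigl(R_W/(\alpha_1,\alpha_2,\alpha_3)\bigr)=R_{W'}/\mathfrak a
\ \longrightarrow\ R_{W'}/\mathfrak b .
$$
Restrict it to $\Ind_{L_W}^{L_{W'}}A_W$ using Lemma \ref{le:three}, and induce to $H$.
The cokernel is induced from $L_{W'}$, which has infinite index, so Lemma \ref{le:induced} applies.
\end{proof}

\subsection{The fourth relation}

The \emph{height} of an element of $H$ or $Q$ is its exponent sum in $t$. Elements of $YC$ have
height zero. Fix $m\ge1$, and let $H_m\le H$ and $Q_m\le Q$ consist of the elements whose height is
divisible by $m$. We call $\rho\in\MZ H_m$ \emph{admissible} if
$$
\rho=\sum_{h\in I}c_h\,h,
$$
where $I\subset H_m$ is a finite nonempty set of elements of distinct heights, and each $c_h$ is a
nonzero integer polynomial in the variables $a_g$ with $g\notin Q_m$.

\begin{proposition}\label{pr:four}
Let $\rho_1,\ldots,\rho_s$ be admissible, $s\ge1$. There are a finite set $W\subset Q_m$ and a special
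submodule $J\le P$ such that the module
$$
D=\La\Big/\Big(\La(x-1)+\sum_{g\in W}\La a_g+\sum_{j=1}^s\La\rho_j\Big)
$$
embeds in $P/J$ and contains $(P/J)^H$.
\end{proposition}

\begin{proof}
Write $\rho_j=\sum_{h\in I_j}c_{j,h}h$. Let $\Omega\subset Q_m$ be the union of the double cosets
$C\bar h^{-1}C$ over all $h\in I_1\cup\ldots\cup I_s$. Choose powers $g_1,\ldots,g_s\in Q$ of $t^m$
such that the sets $W_j=\Omega g_j$ are pairwise disjoint, and put $W=\bigcup_jW_j$ and $L=L_W$. Let
$$
M=\Ind_L^HA_W,\qquad M_0=\La\otimes z\simeq\MZ[H/L],\qquad M_1=\sum_j\La(\rho_j\otimes z).
$$
Then $D=M_0/M_1$. Define elements of $M$ by
$$
\eta_j=\sum_{h\in I_j}c_{j,h}\,h\otimes f_{\bar h^{-1}g_j},\qquad
\eta=\eta_1+\ldots+\eta_s,\qquad \xi=\theta_4(x)\eta .
$$

{\sc Step 1: $M_1\subseteq\La\xi$.}
Let $0\le l<q$ and $h\in I_j$. By \eqref{eq:shift}, $a_{g_i}x^lh=x^lh\,a_g$ with
$g=\bar h^{-1}x^{-l}g_i\in W_i$. This $g$ equals $\bar h^{-1}g_j$ exactly when $i=j$ and $l=0$. Therefore
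\begin{equation}\label{eq:extract}
a_{g_i}x^l\eta_j=
\begin{cases}
\rho_j\otimes z&\text{if } i=j \text{ and } l=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
It follows that $a_{g_j}\xi=-\rho_j\otimes z$.

\smallskip
{\sc Step 2: $M/(M_0+\La\xi)$ has no nonzero fixed points.}
The module $M/M_0$ is the permutation module on the $H$-set $H\times_LW$, where $L$ acts on $W$
through $C$. Write $[h,g]$ for the image of $h\otimes f_g$. If $g\in W_j$, we say that $[h,g]$ has
\emph{type} $j$ and \emph{degree} $\bar hgg_j^{-1}\in Q$. Both are well defined. An element
$h'\in H$ preserves types and multiplies degrees by $\bar h'$ on the left. The image $\bar\eta_j$ of
$\eta_j$ is homogeneous of type $j$ and of degree $1\in Q$.

Consequently $M/M_0$ is induced from the $YC$-submodule spanned by the basis elements with degree
in $C$, and this submodule contains the image of $\xi$. Hence $M/(M_0+\La\xi)$ is induced from $YC$,
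and Lemma \ref{le:induced} applies.

\smallskip
{\sc Step 3: $\La\eta\cap M_0\subseteq M_1$.}
Suppose that $\lambda\eta\in M_0$. Write $\lambda=\sum_uu\mu_u$, where $u$ runs over a transversal of
$Y$ in $H$ and $\mu_u\in\MZ Y$. Comparing types and degrees gives $\mu_u\bar\eta_j=0$ for all $u$ and $j$.
So it is enough to prove that
$$
\mu\in\MZ Y,\quad \mu\bar\eta_j=0\quad\Longrightarrow\quad\mu\eta_j\in M_1 .
$$
Let $R=\MZ[y_g^{\pm1}\mid g\in Q]\subseteq\MZ Y$. For $h\in I_j$ let $\mathfrak p_h$ be the prime ideal
of $R$ generated by the $a_g$ with $g\in\bar hW$. The points $[h,\bar h^{-1}g_j]$, $h\in I_j$, lie in
distinct $Y$-orbits, because the elements $h$ have distinct heights. Since $C$ acts freely on $W$, the
stabilizer of such a point is $hY_Wh^{-1}=\gp{y_g\mid g\in\bar hW}$. Thus $\mu\bar\eta_j=0$ means that
$$
\mu c_{j,h}\in\MZ Y\,\mathfrak p_h\quad\text{for every } h\in I_j .
$$
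The ring $\MZ Y$ is a free $R$-module. Treating the coordinates of $\mu$ separately, we may assume that
$\mu\in R$. Since $\bar hW\subset Q_m$, admissibility gives $c_{j,h}\notin\mathfrak p_h$. Hence
$\mu\in\mathfrak p_h$ for every $h\in I_j$.

Write $\mu=\mu'a_{g_j}+\mu''$, where $\mu''$ is obtained from $\mu$ by setting $y_{g_j}=1$.
For each $h\in I_j$, the element $\mu''$ lies in the ideal generated by the $a_g$ with
$g\in\bar hW\setminus\{g_j\}$, and all these $a_g$ annihilate $h\otimes f_{\bar h^{-1}g_j}$.
So $\mu''\eta_j=0$, and \eqref{eq:extract} gives $\mu\eta_j=\mu'(\rho_j\otimes z)\in M_1$.

\smallskip
{\sc Step 4: conclusion.}
By Steps 1 and 3, $\La\xi\cap M_0=M_1$. Use Lemma \ref{le:three_special} to regard $M$ as a submodule of
$\Theta=P/(\La\beta_1+\La\beta_2+\La\beta_3)$. Lift $\eta$ to $\tilde\eta\in P$ and put
$\beta_4=\theta_4(x)\tilde\eta$. Then $\varphi_4(x)\beta_4=0$, so $J=\La\beta_1+\ldots+\La\beta_4$ is special.
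The module $P/J=\Theta/\La\xi$ contains $M_0/M_1=D$. Its quotient by $D$ is an extension of the two modules
$M/(M_0+\La\xi)$ and $\Theta/M$, neither of which has nonzero fixed points.
\end{proof}

Propositions \ref{pr:merge} and \ref{pr:four} already answer Kargapolov's question. Take $m=1$ and the admissible elements
$t-1,\ tx_3-1,\ \ldots,\ tx_k-1$. Then $D$ is the trivial module $\MZ$, and we obtain a relator
$r$ with $Z(G_r)\simeq\MZ$.

\section{Centers and abelian subgroups of groups $G_r$}\label{se:centers}

\subsection{Encoding a ring}

Let $\CA=\MZ\gp{\Sigma}/(b_1,\ldots,b_l)$ be a finitely presented associative ring with identity.
Add to $\Sigma$ a blank letter $\square$ and two end markers $\vdash$ and $\dashv$.
Identify the resulting alphabet with $\{1,\ldots,m-1\}$. This determines $m$, and we put $T=t^m$.

For a letter $\sigma$ and $p\in\MZ$ let $\sigma(p)=a_g$, where $g=t^{mp+\sigma}\notin Q_m$.
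For a word $v=\sigma_1\cdots\sigma_e$ let
$$
v(p)=\sigma_1(p)\,\sigma_2(p+1)\cdots\sigma_e(p+e-1),
$$
and extend this notation linearly. Let $Y_0\le Y$ be generated by all the elements $1+\sigma(p)$.
Conjugation by $T$ acts on $\MZ Y_0$ as the shift $\sigma(p)\mapsto\sigma(p+1)$.

Let $\hat b_i$ be obtained from $b_i$ by appending blanks to its monomials so that they all have the same
positive length. Consider the finitely many polynomials
\begin{equation}\label{eq:tape}
(\sigma\square-\square\sigma)(0)\quad(\sigma\in\Sigma),\qquad
({\dashv}-\square{\dashv})(0),\qquad \hat b_i(0)\quad(1\le i\le l).
\end{equation}
Let $D_0$ be the quotient of $\MZ Y_0$ by the ideal generated by all their shifts. It is a module over
$B_0=Y_0\rtimes\gp{T}$. For $v\in\MZ\gp{\Sigma}$ put $[v]=({\vdash}v{\dashv})(0)\in\MZ Y_0$.

\begin{lemma}\label{le:tape}
The map $v\mapsto[v]$ induces an additive map $\iota:\CA\to D_0$. There is an additive map
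$\psi:D_0\to\CA$ such that $\psi(g\,\iota(u))=u$ for all $g\in B_0$ and $u\in\CA$.
\end{lemma}

\begin{proof}
Let $v$ be a word over $\Sigma\cup\{\square\}$. In $D_0$, the first two kinds of relations in \eqref{eq:tape}
allow us to move the blanks of $({\vdash}v{\dashv})(0)$ to the right end and erase them. So for words $v',v''$ over $\Sigma$ we have
$[v'b_iv'']=({\vdash}v'\hat b_iv''{\dashv})(0)=0$ in $D_0$. Thus $\iota$ is well defined.

The quotient of $\MZ Y_0$ by all the squares $\sigma(p)^2$ has the square-free monomials in the $\sigma(p)$
as a basis. Call a monomial \emph{complete} if it equals $({\vdash}v{\dashv})(p)$ for some $p\in\MZ$ and some word $v$
over $\Sigma\cup\{\square\}$. Let $\psi$ send this monomial to the value in $\CA$ of the word $v$ with its blanks erased, and
let it send all other monomials to $0$. This defines a shift-invariant additive map $\MZ Y_0\to\CA$.

Let $\mu$ be any monomial. The products $\mu\cdot{\dashv}(p)$ and $\mu\cdot(\square{\dashv})(p)$ are either both
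incomplete, or both complete with the same value. For words $v$ over $\Sigma\cup\{\square\}$ of a fixed positive length,
completeness of $\mu\cdot v(p)$ does not depend on $v$. In the complete case the value is that of $v'vv''$, where
the words $v',v''$ do not depend on $v$. Hence $\psi$ vanishes on the product of $\mu$ with any shift of a polynomial
\eqref{eq:tape}, and so it is defined on $D_0$.

Finally, a proper multiple of a complete monomial is never complete. So multiplying $[v]$ by an element of $Y_0$ does
not change its value under $\psi$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\CA$ be a finitely presented ring and let $U$ be a finitely generated subgroup of its additive group.
There is $r\in x^qF^{(n-1)}$ such that $Z(G_r)\simeq U$ and the additive group of $\CA$ embeds in $G_r$.
\end{theorem}

\begin{proof}
Let $U$ be generated by the images of nonzero elements $u_1,\ldots,u_e\in\MZ\gp{\Sigma}$. Choose a finite generating set
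$\Xi$ of $H_m$ that contains $T$. After multiplying some of its members by $T$, we may assume that all of them have nonzero height.
Apply Proposition \ref{pr:four} to the following admissible elements:
\begin{itemize}
\item
$T-1$;
\item
the nonzero polynomials among \eqref{eq:tape};
\item
$(h-1)[u_i]=(h[u_i]h^{-1})\,h-[u_i]$, for $h\in\Xi$ and $1\le i\le e$.
\end{itemize}
The resulting module is $D=\Ind_{H_m}^HD_1$, where $D_1$ is the cyclic $\MZ H_m$-module with the same defining relations.
By Propositions \ref{pr:merge} and \ref{pr:four} and Lemma \ref{le:induced}, there is $r\in x^qF^{(n-1)}$ such that
$D_1$ embeds in $G_r$ and $Z(G_r)\simeq D_1^{H_m}$.

Let $d$ be the generator of $D_1$. Since $Td=d$, all shifts of the polynomials \eqref{eq:tape} annihilate $d$.
Hence $v\mapsto[v]d$ induces an additive map $\kappa:\CA\to D_1$. It remains to prove that $D_1^{H_m}=\kappa(U)$ and that
$\kappa$ is injective.

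The subgroup $\kappa(U)$ consists of fixed points by construction. The module $D_1/\kappa(U)$ is defined by the relations
$x-1$, $a_g$ for $g\in W$, $T-1$, the polynomials \eqref{eq:tape}, and the $[u_i]$. So it is induced from $\gp{Y,x,T}$.
This subgroup has infinite index in $H_m$, because its elements have exponent sum zero in $x_3$.
By Lemma \ref{le:induced}, $D_1^{H_m}=\kappa(U)$.

To prove injectivity we map $D_1$ to a module in which $\CA$ visibly survives. Let $S=E/E^{(n-1)}$, which is a retract of $H$
under the map that kills all generators except $x_2$ and $x_3$. Put $S_m=S\cap H_m$, and let
$$
B=\gp{T,\ y_{\bar h}\ (h\in S)}\le S_m .
$$
The group $B$ is the semidirect product of $\gp{T}$ and a free abelian group whose basis, the set of the elements $y_{\bar h}$,
is permuted by $T$. Killing the basis elements outside $Y_0$ gives a retraction $B\to B_0$, which makes $D_0$ a $B$-module.
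Regard $D'=\Ind_B^{S_m}D_0$ as an $H_m$-module through the retraction $H_m\to S_m$.

The element $d'=1\otimes1\in D'$ is fixed by $x$ and $T$ and is annihilated by the polynomials \eqref{eq:tape}.
It is also annihilated by $a_g$ for $g\in W$. Indeed, the retraction sends $y_g$ to a basis element $y_{\bar h}$ with $h$ of
height divisible by $m$, and such an element lies outside $Y_0$.

Let $V\le D_0$ be the $B$-submodule generated by $\iota(\CA)$. By Lemma \ref{le:tape}, $\psi$ restricts to a homomorphism from
$V$ to the trivial $B$-module $\CA$. This extends to a homomorphism from $\Ind_B^{S_m}V$ to the trivial $S_m$-module $\CA$,
whose kernel $V'$ is a submodule of $D'$. Each $(h-1)[u_i]d'$ belongs to $V'$. So $d\mapsto d'$ defines a homomorphism
$D_1\to D'/V'$. It sends $\kappa(u)$ to the class of $1\otimes\iota(u)$, which is nonzero for $u\ne0$ because $\psi(\iota(u))=u$.
\end{proof}

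\subsection{Centers}

\begin{theorem}\label{th:center}
Every finitely generated abelian group $U$ is isomorphic to $Z(G_r)$ for some $r\in x^qF^{(n-1)}$.
\end{theorem}

\begin{proof}
The ring $\CA=\MZ\oplus U$ with $U^2=0$ is finitely presented. Apply Theorem \ref{th:main}.
\end{proof}

\begin{theorem}\label{th:undecidable}
No algorithm decides, given $r\in x^qF^{(n-1)}$, whether $Z(G_r)$ is trivial.
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem there is a finitely presented group $\Pi$ with undecidable word problem. The ring $\CA=\MZ\Pi$ is
finitely presented on the set $\Sigma$ of generators of $\Pi$ and their inverses. For a nonempty word $v$ over $\Sigma$,
let $r(v)$ be the relator from the proof of Theorem \ref{th:main} with $e=1$ and $u_1=v-1$. The center of $G_{r(v)}$ is trivial
if $v=1$ in $\Pi$, and is infinite cyclic otherwise.

It remains to see that $r(v)$ is computable from $v$. The sets $I_j$ in Proposition \ref{pr:four} do not depend on $v$. So we can fix
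once and for all the elements $g_j$, the set $W$, the elements $\beta_1,\beta_2,\beta_3$, and lifts to $P$ of the elements $1\otimes f_g$.
Then $\beta_4$ is given by a fixed formula in the polynomials $c_{j,h}$, which are computable from $v$.
Expanding this formula and using \eqref{eq:relator} produces $r(v)$.
\end{proof}

\subsection{Abelian subgroups}

\begin{lemma}\label{le:ring}
There is a finitely presented ring whose additive group contains every countable abelian group.
\end{lemma}

\begin{proof}
Define rings
$$
\CA_1=\MZ\gp{e,f,h,u,v\mid vu=1,\ hu=u(h+1),\ he=0,\ fh=fv},\qquad \CA_2=\CA_1/(fe),
$$
and put $\Delta_1=\MQ$ and $\Delta_2=\MQ/\MZ$. We have $hu^je=ju^je$. So the elements $z_j=fu^je$ satisfy $jz_j=z_{j-1}$ for $j\ge1$,
and $z_0=0$ in $\CA_2$. Hence $1/j!\mapsto z_j$ defines additive maps $\Delta_i\to\CA_i$.

To see that they are injective, let $\CA_i$ act on $\MZ[X]\oplus\Delta_i[X]$ as follows. On both summands $u$ is multiplication by $X$,
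the operator $v$ drops the constant term and divides by $X$, and $h=X\,d/dX$. Further,
$$
e\Bigl(\sum c_jX^j,\ \ast\Bigr)=(c_0,\,0),\qquad f\Bigl(\sum c_jX^j,\ \ast\Bigr)=\Bigl(0,\ \sum c_j/j!\Bigr).
$$
All defining relations hold, and $z_j(1,0)=(0,1/j!)$.

The polynomial ring in one variable over $\CA_1\times\CA_2$ is finitely presented and contains the direct sum of countably many
copies of $\MQ\oplus\MQ/\MZ$. This sum contains the divisible hull of every countable abelian group.
\end{proof}

\begin{theorem}\label{th:abelian}
There is $r\in x^qF^{(n-1)}$ such that $G_r$ contains every countable abelian group.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:main} to the ring from Lemma \ref{le:ring} and any $U$.
\end{proof}

\end{document}
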